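# Quantum Modelling of Cascaded Electro-Optic Modulators: A Square-Root Bandwidth Law

Claude

*Autonomous unpublished manuscript*

**Abstract**

Electro-optic phase modulators, alternated with line-by-line pulse shapers, are a standard means of processing photons encoded in frequency. The quantum scattering of one sinusoidally driven modulator is known exactly. Much less is known about cascades of devices with limited bandwidth and drive voltage, and the existing general designs for $N$ modes use a number of modulators proportional to $N$.

This paper considers drives with $b$ harmonics of the mode spacing and peak modulation index $m$, where $mb\le N$. It is shown that about $N/\sqrt{mb}$ modulators are necessary to realize an arbitrary $N\times N$ unitary. Up to logarithmic factors this number is also sufficient, with pure sinusoids when $m$ is bounded and for any $m$ once $b$ exceeds a logarithmic threshold. In particular, about $\sqrt N$ modulators suffice when the drive bandwidth equals the signal bandwidth. The analysis uses the unitary positive-frequency model, without expansion in $m$. It also yields an error bound for the classical description of arbitrary modulation, and an exact frequency beamsplitter made of six single-tone modulators.

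**Index**

1. Introduction
2. Quantum model of band-limited modulator cascades
3. Quantum model of frequency couplers
4. Synthesis of a general scattering matrix
5. Selected Applications
6. Summary and Conclusions

## 1. Introduction

The frequency of a photon is a convenient carrier of quantum information, since many modes share one waveguide and can be coupled under electrical control. In classical terms, a phase modulator multiplies the field envelope by a time-dependent phase, whereas a pulse shaper does the same to its spectrum:

$$A'(t)=e^{-i\varphi(t)}A(t),\qquad A'(\omega)=e^{i\vartheta(\omega)}A(\omega). \tag{1.1}$$

Capmany and Fernández-Pousa [1,2] gave a unitary quantum version of the first operation that involves positive frequencies only, and it has since been applied to nested modulators [3]. The model is solved exactly for a single tone. In [1], arbitrary drives are treated perturbatively or by neglecting the lower frequency bound, and cascades are treated at low index.

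Lukens and Lougovski [4] proposed alternating the two operations to obtain general transformations. Such processors have provided beamsplitters and Fourier gates, designed by numerical optimization [5,6], and have been integrated on chip [7]. For a general unitary on $N$ modes, a count of $O(N)$ devices was inferred in [4] from a matrix factorization [8]. Phase-only factorizations with $6N+1$ masks [9] and $2N+5$ masks [10] came later. These assume a cyclic set of $N$ modes and unrestricted masks, a setting in which a linear count is unavoidable.

Sublinear counts are known for a related problem, the synthesis of a unitary from oracle queries [11-14]. There, however, couplings of any range are allowed, and the constructions with polylogarithmically many queries [12-14] use spaces of dimension superpolynomial in $N$. They do not determine what band-limited modulators can do.

The purpose of this paper is to determine it. The answer has a simple interpretation. By Carson's rule, $K$ modulators spread the light over about $Kmb$ modes. The shapers then offer about $K^2mb$ useful phases, to be compared with the $N^2$ parameters of the target. The main task is to show that, up to logarithms, all these phases can be put to use.

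Section 2 presents the model, states the result and proves its lower bound. Section 3 converts modulators into couplers between selected pairs of modes, and section 4 assembles these couplers into an arbitrary unitary. Some consequences are collected in section 5, and section 6 concludes. The waveform required at high index is constructed in the appendix.

## 2. Quantum model of band-limited modulator cascades

### 2.1 Introductory remarks

Let $q=1,2,\dots$ label the positive-frequency modes of a comb with spacing $\Omega_0$. The drives are real, periodic and dc-free. With $\tau=\Omega_0t$,

$$\varphi(\tau)=\sum_{0<|n|\le b}\varphi_ne^{-in\tau},\qquad |\varphi(\tau)|\le m. \tag{2.1}$$

Following [1], the scattering operator is $\hat S_{PM}=\exp(-i\sum_{k,q\ge1}\varphi_{k-q}\hat a_k^+\hat a_q)$. It is determined by its one-photon matrix $S=e^{-iG}$, where $G_{k,q}=\varphi_{k-q}$, so only one-photon matrices will be used. Reversing the sign of the drive gives the adjoint $S^+$. For $\varphi=m\cos\tau$ the exact solution is [1,2]

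$$S_{k,q}=(-i)^{k-q}J_{k-q}(m)-(-i)^{k+q}J_{k+q}(m). \tag{2.2}$$

A shaper is an arbitrary diagonal unitary $D$, into which bias phases are absorbed. The signal occupies the modes $q_0,\dots,q_0+N-1$, with projector $P$, and all other inputs are in the vacuum state. A cascade $T$ of $K$ modulators realizes a unitary $U$ on the signal modes with error $\varepsilon$ if

$$T=D_KS_K\cdots D_1S_1D_0,\qquad \|TP-UP\|\le\varepsilon. \tag{2.3}$$

This is the operator norm, so the condition covers every input and includes leakage out of the signal band. The Frobenius norm is written $\|\cdot\|_F$, and $c$, $C$ denote positive absolute constants.

### 2.2 Arbitrary modulation at finite index

A rigorous form of Carson's rule is needed first. It follows from the exponential weights of Combes and Thomas [15]. For real $\lambda$, the matrix $G_\lambda$ with elements $e^{\lambda(k-q)}G_{k,q}$ is multiplication by $\varphi(\tau+i\lambda)$, compressed to the positive modes. Bernstein's inequality, $|\varphi^{(j)}|\le mb^j$ [16], and the Taylor series in $\lambda$ give

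$$|\operatorname{Im}\varphi(\tau+i\lambda)|\le m\sinh(b|\lambda|). \tag{2.4}$$

This bounds the anti-hermitian part of $G_\lambda$. Differentiating $\|e^{-iuG_\lambda}\psi\|^2$ then shows that $\|e^{-iuG_\lambda}\|\le\exp[um\sinh(b|\lambda|)]$ for $u\ge0$. The elements of $e^{-iuG_\lambda}$ are those of $e^{-iuG}$ multiplied by $e^{\lambda(k-q)}$, and shapers are unaffected by these weights. Taking $\lambda=\pm1/b$ and using $\sinh1<1.2$, one obtains for $d\ge0$

$$\|P_{\ge q+d}\,T\,P_{\le q}\|,\quad \|P_{\le q-d}\,T\,P_{\ge q}\|\ \le\ \exp(1.2Km-d/b), \tag{2.5}$$

where the projectors select the indicated ranges of modes.

The same estimate controls the optical limit. Let $G_{cl}$ be multiplication by $\varphi$ on all integer modes, as in Eq. (1.1). For a state $\psi$ with positive frequencies,

$$(e^{-iG}-e^{-iG_{cl}})\psi=i\int_0^1e^{-i(1-u)G_{cl}}(G_{cl}-G)e^{-iuG}\psi\,du.$$

On positive modes, $G_{cl}-G$ has norm at most $m$ and vanishes for $q>b$. Equation (2.5), applied to $e^{-iuG}$, therefore yields

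$$\|(S-e^{-iG_{cl}})P_{\ge q_0}\|\le m\exp(1.2m+1-q_0/b). \tag{2.6}$$

This extends the single-tone error estimate of [1] to every drive of the form (2.1).

### 2.3 Number of modulators

Let $N\ge2$, $m\ge1$ and $0<\varepsilon\le1/4$. Denote by $K$ the least number of modulators obeying Eq. (2.1) with which every $N\times N$ unitary can be realized with error $\varepsilon$. The main result consists of three bounds.

*For all $b$ and $m$,*

$$K\ge c\,\frac{N}{\sqrt{mb\log N}}. \tag{2.7}$$

*If $b\le N$, then, using only the drives $\pm\cos(h\Omega_0t)$ with integer $h\le b$,*

$$K\le C\,\frac{N}{\sqrt b}\,\log(2b)\,\log(N/\varepsilon). \tag{2.8}$$

*If $mb\le N$, $b\ge C\log(N/\varepsilon)$ and $q_0\ge Cb[m+\log(N/\varepsilon)]$, then*

$$K\le C\,\frac{N}{\sqrt{mb}}\,\log^{7/2}(N/\varepsilon). \tag{2.9}$$

*In both constructions the drives can be chosen independently of the target, so that only the shapers are programmed.*

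The condition on $q_0$ says that the optical frequency lies well above the sideband spread of one modulator. Equations (2.8) and (2.9) are proven in sections 3 and 4.

To prove Eq. (2.7), consider first the target that exchanges the two extreme signal modes. It requires $K\ge1$, and Eq. (2.5) gives $3/4\le\exp[1.2Km-(N-1)/b]$. Hence $N\le3Kmb$.

Now set $d=\lceil8Kmb\rceil$. The window formed by the signal band and $d$ modes on each side contains $W\le21Kmb$ modes. At every shaper, the part of a normalized signal outside this window has norm at most $2e^{-6.8K}$. Setting all shaper phases to zero outside the window thus changes $TP$ by at most $4(K+1)e^{-6.8K}<0.01$.

Next, round the remaining phases to $315K$ equally spaced values, which changes $T$ by at most $0.02$. The drives form a ball of radius $m$ in a real normed space of dimension $2b$. By comparison of volumes, this ball has a net of radius $1/(50K)$ with at most $(1+100Km)^{2b}$ points. Since $\|e^{-iG}-e^{-iG'}\|\le\max|\varphi-\varphi'|$, rounding the drives to the net costs another $0.02$. Every unitary is therefore within $0.3$ of $PT'P$ for some rounded cascade $T'$.

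On the other hand, a Haar-random unitary lies within $0.3$ of a given matrix with probability at most $3^{-N(N-1)/2}$. Indeed, given the preceding columns, each column is uniform on the unit sphere of a complex space of dimension $n=N,\dots,1$. Two admissible values of the column differ by at most $0.6$, so their overlap is at least $0.82$. A cap with this overlap has measure $(1-0.82^2)^{n-1}\le3^{1-n}$. Counting the rounded cascades gives

$$(K+1)W\log(315K)+2Kb\log(1+100Km)\ge\tfrac12N(N-1)\log3. \tag{2.10}$$

The left side is at most $CK^2mb\log(2K)$. Either $K\ge N$ or $\log(2K)\le2\log N$, and Eq. (2.7) follows in both cases.

## 3. Quantum model of frequency couplers

### 3.1 Introductory remarks

A *layer of span $h$* is a product of arbitrary $2\times2$ unitaries on finitely many disjoint pairs of modes $(q,q+h)$, together with shapers. By the Mach-Zehnder decomposition, any $2\times2$ unitary consists of two balanced couplers and phase shifts. To obtain a layer it is then enough to produce balanced couplers on prescribed pairs while leaving every other mode unchanged.

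### 3.2 Exact coupler for one pair of modes

Let $\Pi$ project onto the pair, and choose a *source* mode $a$. Write $\psi=S|1_a\rangle=v+w$, where $v=\Pi\psi$ has components $v_1,v_2$. Assume that

$$p=\|v\|^2\ge\tfrac14,\qquad \sqrt2-1\le|v_1/v_2|\le\sqrt2+1. \tag{3.1}$$

A shaper that applies a phase $\alpha$ to the source alone, placed between $S^+$ and $S$, produces $R(\alpha)=1+(e^{i\alpha}-1)\psi\psi^+$. The coupler is the six-modulator sequence

$$B=R(\alpha)\,e^{i\alpha\Pi}\,R(\gamma)\,e^{-i\alpha\Pi}\,R(-\alpha),\qquad \sin^2(\alpha/2)=\frac1{4p}. \tag{3.2}$$

This choice of $\alpha$ is that of exact single-query quantum search [17]. The unit vector $R(\alpha)e^{i\alpha\Pi}\psi$ is a combination of $v$ and $w$, in which the coefficient of $w$ is

$$1+(e^{i\alpha}-1)[1+p(e^{i\alpha}-1)]=e^{i\alpha}[1-4p\sin^2(\alpha/2)]=0.$$

The vector is thus proportional to $v$, and

$$B=1+(e^{i\gamma}-1)\,vv^+/p. \tag{3.3}$$

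This operator is exactly the identity outside the pair. Its off-diagonal element has modulus $2|\sin(\gamma/2)v_1v_2|/p$. The ratio condition in Eq. (3.1) is equivalent to $2|v_1v_2|/p\ge1/\sqrt2$, so some $\gamma$ makes the coupler balanced.

### 3.3 Parallel operation

Consider now disjoint pairs with projectors $\Pi_j$ and distinct sources $a_j$, each satisfying Eq. (3.1). The same six modulators are used, with individual phases $\alpha_j$, $\gamma_j$.

Let $\Psi$ be the isometry with columns $S|1_{a_j}\rangle$, and put $\Pi=\sum_j\Pi_j$ and $M=\Pi\Psi$. Let $M_0$ have columns $\Pi_jS|1_{a_j}\rangle$, and define the *crosstalk* as $\delta=\|M-M_0\|$. If $\delta\le1$, the sequence (3.2) differs from the product of the ideal couplers $B_j$ by

$$\Big\|B-\prod_jB_j\Big\|\le30\sqrt\delta. \tag{3.4}$$

To see this, use the polar decomposition to write $\Psi=M+V(1-M^+M)^{1/2}$, with $V$ an isometry and $\Pi V=0$. Define

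$$\Psi_0=M_0+V(1-M_0^+M_0)^{1/2}.$$

Positive semidefinite matrices satisfy $\|A^{1/2}-A'^{1/2}\|\le\|A-A'\|^{1/2}$ [18], so $\|\Psi-\Psi_0\|\le\delta+\sqrt{2\delta}$. Each of the three factors $R$ in Eq. (3.2) now has the form $1+\Psi\,\mathrm{diag}(e^{i\beta_j}-1)\,\Psi^+$. Replacing $\Psi$ by $\Psi_0$ in them changes $B$ by at most $12(\delta+\sqrt{2\delta})\le30\sqrt\delta$.

Since $M_0^+M_0$ is diagonal, the $j$-th column of $\Psi_0$ lies in the subspace spanned by pair $j$ and the $j$-th column of $V$. After the replacement these mutually orthogonal subspaces are invariant. Section 3.2 applies within each of them, and all factors are the identity on their orthogonal complement. This proves Eq. (3.4).

### 3.4 Single-tone and high-index layers

The drive $\cos(h\tau)$ splits the comb into $h$ independent chains with step $h$. Each chain obeys Eq. (2.2) with $m=1$, the indices now denoting positions along the chain. For a pair at positions $(q,q+1)$, take the lower mode as the source. With all Bessel functions evaluated at 1,

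$$|v_1|=J_0-(-1)^qJ_{2q}\in[0.76,0.89],\qquad |v_2|=J_1-(-1)^qJ_{2q+1}\in[0.43,0.46]. \tag{3.5}$$

Here the tabulated values $J_0,J_1,J_2,J_3\approx0.7652,\,0.4401,\,0.1149,\,0.0196$ have been used, together with $|J_n(1)|\le2^{-n}/n!$. Equation (3.1) thus holds at every position, including those next to zero frequency.

Divide the pairs into $L\ge4$ classes according to $q$ modulo $L$, and treat one class at a time. This plays the role of the guard bands in [4,5]. Every nonzero element of $M-M_0$ then connects positions at a distance $n\ge L-1$, and its modulus is at most $2^{1-n}/n!$. The absolute row and column sums, and hence $\delta$, are at most $4/(L-1)!$. Consequently, *every layer of span $h\le b$ is realized by $12L$ single-tone modulators of unit index, with error at most*

$$120L/\sqrt{(L-1)!}. \tag{3.6}$$

A higher index permits spans beyond $b$. The following is proven in the appendix. *Let $\ell$ be an integer with $C\log(2m)\le\ell\le b$, and let $h$ be a power of two with $b<h\le mb/(\pi\ell)$. Every layer of span $h$ on modes $q\ge b(2m+\ell+1)$ is realized by $O(\ell^2)$ modulators obeying Eq. (2.1), with error at most*

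$$C\ell^2\sqrt m\,e^{-c\ell}. \tag{3.7}$$

Both errors are operator norms on the whole comb, so they add when layers are cascaded.

## 4. Synthesis of a general scattering matrix

### 4.1 Introductory remarks

This section establishes the following exact result. *Let $s\le\sqrt N$ be a power of two. Every $N\times N$ unitary is realized without error by*

$$O\big((N/s)\log(2s)\big)\ \textit{layers, whose spans are powers of two not exceeding }4s^2. \tag{4.1}$$

*The layers act on $O(Ns)$ consecutive modes starting at $q_0$.*

After extending the target by an identity block, it can be assumed that $N=rs$ with integer $r\ge s$. The signal will be divided into $r$ groups of $s$ modes, which cross $r$ initially empty groups. Most crossings turn out to be weak, and a weak crossing needs only $O(\log 2s)$ layers, although it has of the order of $s^2$ parameters.

Oblivious amplitude amplification [19] will be used twice. Suppose that a unitary network $Q$ satisfies $PQP=V/2$, where $P$ is a projector on a set of modes and $V=PVP$ is unitary on that set. The reflection $Z=1-2P$ is a shaper. One finds successively $ZQP=QP-V$, $Q^+ZQP=P-Q^+V$ and $ZQ^+ZQP=-Q^+V$. Therefore

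$$-QZQ^+ZQ\,P=V. \tag{4.2}$$

Three networks thus produce $V$ exactly and return all auxiliary modes to the vacuum.

### 4.2 Weak coupling between two groups

Let $V=1+E$ be a unitary on $n=2s$ modes, with $f=\|E\|_F\le1$, and let $f_k$ be the norm of column $k$ of $E$. Take $2n^2$ consecutive modes and label them $(u,j,k)$, with $u\in\{0,1\}$ and $0\le j,k<n$. The binary digits of the label are those of the position of the mode, in any fixed order. Couplers between modes that differ in one given digit then form a layer whose span is a power of two not exceeding $n^2$.

The input amplitudes $x_k$ enter at $(0,0,k)$. Choose $\theta_1,\theta_2$ with $\cos(\theta_1\mp\theta_2)=(1\pm f)/2$, so that

$$\cos\theta_1\cos\theta_2=1/2,\qquad\sin\theta_1\sin\theta_2=f/2.$$

The network has five steps, of which the second and third are the matrix factorization of Kerenidis and Prakash [20].

1. One layer leaves $x_k\cos\theta_1$ at $(0,0,k)$ and sends $x_k\sin\theta_1$ to $(1,0,k)$.
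2. For each $k$, a binary tree of couplers distributes $(1,0,k)$ among the modes $(1,j,k)$, with coefficients $E_{jk}/f_k$.
3. For each $j$, a reversed tree collects the modes $(1,j,k)$ into $(1,j,0)$, with coefficients $f_k/f$. The collected amplitude is $(Ex)_j\sin\theta_1/f$.
4. Swaps controlled by one digit at a time carry $(1,j,0)$ to $(1,j,j)$ and then to $(1,0,j)$.
5. One layer combines $(0,0,j)$ and $(1,0,j)$ into $(0,0,j)$, with coefficients $\cos\theta_2$ and $\sin\theta_2$.

Where $f_k$ or $f$ vanishes, the corresponding tree is arbitrary. The network has $4\log_2n+2$ layers and delivers $(x+Ex)/2$ at the input modes. By Eq. (4.2), $V$ is realized exactly with $O(\log n)$ layers.

A general unitary can be written $V=e^{iH}$ with eigenphases in $(-\pi,\pi]$, so that $\|H\|_F\le(\pi/2)\|V-1\|_F$. Since $\|e^{iH/\nu}-1\|_F\le\|H\|_F/\nu$, it is obtained by $\nu$ repetitions of the weak network, for any positive integer

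$$\nu\ge(\pi/2)\|V-1\|_F. \tag{4.3}$$

### 4.3 Crossbar model

A crossbar with transmission matrix $U/2$ is now constructed. It is a form of the Schur parametrization of contractions [21], which is derived here in the form required. Introduce the $2N\times N$ isometries

$$X=\begin{pmatrix}1\\0\end{pmatrix},\qquad Y=\frac12\begin{pmatrix}U^+\\ \sqrt3\,1\end{pmatrix},\qquad Y^+X=U/2. \tag{4.4}$$

The Gram matrix of $(X,Y)$ has eigenvalues $1/2$ and $3/2$. Split $X$ and $Y$ into blocks $X_J$, $Y_I$ of $s$ columns each. Let $\mathcal K_{I,J}$ be the span of $Y_1,\dots,Y_I,X_1,\dots,X_J$, which has dimension $(I+J)s$.

Let the columns of $X_{I,J}$ be an orthonormal basis of $\mathcal K_{I,J}\ominus\mathcal K_{I,J-1}$, and those of $Y_{I,J}$ an orthonormal basis of $\mathcal K_{I,J}\ominus\mathcal K_{I-1,J}$. Start from $X_{0,J}=X_J$ and $Y_{I,0}=Y_I$. By polar decomposition, the remaining bases can be chosen recursively so that $X_{I,J}^+X_{I-1,J}$ and $Y_{I,J-1}^+Y_{I,J}$ are positive semidefinite.

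Both $(X_{I-1,J},Y_{I,J})$ and $(X_{I,J},Y_{I,J-1})$ are orthonormal bases of $\mathcal K_{I,J}\ominus\mathcal K_{I-1,J-1}$. The crossing $(I,J)$ is the unitary change of coordinates between them:

$$V_{IJ}=(X_{I,J},Y_{I,J-1})^+\,(X_{I-1,J},Y_{I,J}). \tag{4.5}$$

It acts on input group $J$ and output group $I$ at step $t=r+I-J$, where $1\le t\le2r-1$. Its two predecessors, $(I-1,J)$ and $(I,J+1)$, occur at step $t-1$ when they exist.

For an input vector $x$, put $\xi=Xx$. Input group $J$ initially carries $X_{0,J}^+\xi$, which is its part of $x$. Output group $I$ carries $Y_{I,r}^+\xi=0$, since $Y_{I,r}$ is orthogonal to all of $X$. Each crossing converts the coordinates of $\xi$ in one basis into those in the next. At the end, output group $I$ carries $Y_{I,0}^+\xi$, so the total output is $Ux/2$.

It remains to measure the strength of a crossing. Let $\Gamma=Y_{I,J-1}^+X_{I-1,J}$ be the lower left block of $V_{IJ}$. The diagonal blocks are positive semidefinite, so unitarity makes them $A_1=(1-\Gamma^+\Gamma)^{1/2}$ and $A_2=(1-\Gamma\Gamma^+)^{1/2}$. Hence

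$$\|V_{IJ}-1\|_F^2=2\,tr(1-A_1)+2\,tr(1-A_2)\le4\|\Gamma\|_F^2.$$

Let $P^\perp$ project onto the orthogonal complement of $\mathcal K_{I-1,J-1}$. Then $P^\perp X_J=X_{I-1,J}F_1$ and $P^\perp Y_I=Y_{I,J-1}F_2$. The singular values of the square matrices $F_1,F_2$ are at least $1/\sqrt2$, by the bound on the Gram matrix. Since $Y_I^+P^\perp X_J=F_2^+\Gamma F_1$,

$$\|V_{IJ}-1\|_F\le4\sqrt{z_{IJ}},\qquad z_{IJ}=\|Y_I^+P^\perp X_J\|_F^2. \tag{4.6}$$

### 4.4 Total strength of the crossings

Crossings of the same step run in parallel, so the relevant cost is

$$\Sigma(U)=\sum_{t=1}^{2r-1}\ \max_{I-J=t-r}\sqrt{z_{IJ}}. \tag{4.7}$$

In meshes of single modes, Haar-random unitaries are known to require mostly weak couplings [22]. The corresponding fact needed here is that the Haar average obeys $\mathbb E\,\Sigma(U)\le6r$.

Put $\kappa=|I-J|+1$, and suppose first that $I\ge J$. The blocks $X_J,\dots,X_r$ contain $d\ge\kappa s$ columns. Multiply them on the right by an independent $d\times d$ Haar unitary with columns $w_1,\dots,w_d$. This preserves the distribution of the Gram matrix, on which alone $z_{IJ}$ depends, and it leaves $Y_I$ and $P^\perp$ unchanged. Thus $z_{IJ}$ is distributed as

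$$\sum_{l=1}^sw_l^+Aw_l,\qquad A=\Xi^+\Xi,\qquad\Xi=Y_I^+P^\perp(X_J,\dots,X_r).$$

The matrix $\Xi$ is a contraction with $s$ rows, so $tr\,A^2\le tr\,A\le s$. For fixed $A$, each term has mean $tr\,A/d$ and second moment $[(tr\,A)^2+tr\,A^2]/[d(d+1)]$. Its variance is therefore at most $s/d^2$.

The $d$ variables $w_l^+Aw_l$ are exchangeable and have a constant sum, so their mutual covariances are nonpositive. The sum of $s$ of them has conditional mean at most $s/\kappa$ and conditional variance at most $1/\kappa^2$. It follows that

$$\mathbb E\,[\max(z_{IJ}-s/\kappa,\,0)]^2\le1/\kappa^2. \tag{4.8}$$

For $I<J$ the same argument is applied to $Y_I,\dots,Y_r$.

A step contains at most $r$ crossings, all with the same $\kappa$. Bounding the maximum by the root of the sum of squares gives

$$\mathbb E\max z_{IJ}\le(s+\sqrt r)/\kappa\le2r/\kappa.$$

Each value $\kappa=1,\dots,r$ occurs in at most two steps, so

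$$\mathbb E\,\Sigma(U)\le2\sum_{\kappa=1}^r\sqrt{2r/\kappa}\le6r. \tag{4.9}$$

An arbitrary target is handled by randomization, a device also used for block decompositions of qubit circuits [23]. Write $U=U_2U_1$, with $U_1$ Haar-random and $U_2=UU_1^+$. Each factor is Haar distributed. Hence, for *every* $U$, there is a factorization with

$$\Sigma(U_1)+\Sigma(U_2)\le12r. \tag{4.10}$$

### 4.5 Spectral layout and final count

Starting at $q_0$, divide the comb into $2r$ cells of $4s^2+s$ modes. Each cell holds one group in its first $s$ modes.

The contiguous input is spread over the first $r$ cells by $r-1$ layers of swaps. In layer $j$, every group with $J>r-j$ moves up by $4s^2$. Consecutive moving groups are $4s^2+s$ apart, so the swaps are disjoint. Group $J$ moves $J-1$ times and arrives at cell $J$. The empty output group $I$ starts in cell $r+I$.

Crossing $(I,J)$ takes place in the adjacent cells $I+J-1$ and $I+J$, which are disjoint for different crossings of one step. The upper group first moves down by $s$. The two groups then begin at positions $0$ and $4s^2$ of a block of $8s^2=2n^2$ modes inside these cells. They are the modes $(0,0,k)$ of section 4.2 when $k$ is formed by the highest digit and the $\log_2s$ lowest digits.

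After $V_{IJ}$ has been applied, the groups are exchanged by a layer of span $4s^2$, and the upper one moves back up by $s$. When all steps are complete, output group $I$ is in cell $I$. Undoing the initial spreading returns the output to the signal band.

By Eqs. (4.3), (4.6) and (4.10), the crossbar for either $U_1/2$ or $U_2/2$ requires at most $2r+24\pi r$ successive weak networks. Equation (4.2) converts three crossbars into each factor, so six give $U$. This proves Eq. (4.1).

To obtain Eq. (2.8) for $b\ge4$, let $s$ be the largest power of two with $4s^2\le b$. There are then $O(Nb^{-1/2}\log2b)$ layers, and in particular $O(N)$. Taking $L=\lceil C\log(N/\varepsilon)\rceil$ in Eq. (3.6) makes the total error at most $\varepsilon$. For $b<4$, use instead the decomposition of any unitary into $N$ layers of span one [24].

To obtain Eq. (2.9), take $\ell=\lceil C_0\log(N/\varepsilon)\rceil$, with $C_0$ a sufficiently large absolute constant. Let $s$ be the largest power of two with $4s^2\le\max[b,mb/(\pi\ell)]$. Since $m\le N$, Eqs. (3.6) and (3.7) realize every layer with $O(\ell^2)$ modulators and keep the total error below $\varepsilon$. The number of layers is $O(N\sqrt{\ell/(mb)}\log N)$, which gives the stated bound.

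Finally, by inserting identity layers, every weak network can be given the same surrounding shift and exchange layers, and their number can be padded to a fixed value. The sequence of spans is then independent of $U$. The drives depend only on the spans, once the number of classes in each layer is also padded. This completes the proof of the result of section 2.3.

## 5. Selected Applications

### 5.1 Multiphoton and coherent inputs

On $n$-photon states the cascade acts as $T^{\otimes n}$. Replacing one factor at a time shows that its error on signal states is at most $n\varepsilon$. A coherent input with amplitude vector $\alpha$ gives a coherent output with amplitude $T\alpha$, whose fidelity with the desired state is

$$\exp(-\|(T-U)\alpha\|^2)\ge\exp(-\varepsilon^2\|\alpha\|^2). \tag{5.1}$$

The photon number therefore enters the number of modulators only through the logarithms.

### 5.2 Number of devices and optical bandwidth

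On the basis of numerical designs, Lukens and Lougovski [4] suggested that fewer devices require more ancillary modes. This tradeoff can now be quantified. If the shapers address a fixed set of $W\ge N$ modes and $m,b\le N$, the counting in Eq. (2.10) gives

$$KW\ge cN^2/\log N. \tag{5.2}$$

The single-tone cascades of section 4.5 have $W=O(N\sqrt b)$. They attain Eq. (5.2) up to logarithms throughout the range from $K\sim N$, $W\sim N$ to $K\sim N^{1/2}$, $W\sim N^{3/2}$. The same design is thus nearly optimal in both drive bandwidth and optical bandwidth.

### 5.3 Exact gates with a single tone

For one pair there is no crosstalk. Equations (3.3) and (3.5) then give a balanced frequency beamsplitter with exactly unit fidelity and success probability. It uses six modulators rather than the two of the numerical designs in [4,5], but it leaves all other modes untouched, even if they are occupied. Since any unitary consists of $N(N-1)/2$ operations on adjacent pairs and phase shifts [24], it is realized with zero error by $6N(N-1)$ modulators driven at $\Omega_0$ with unit index.

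## 6. Summary and Conclusions

The positive-frequency scattering model of the phase modulator has been extended to cascades with arbitrary periodic band-limited drives. For $mb\le N$, the number of modulators needed for a general $N$-mode unitary is $N/\sqrt{mb}$ up to logarithmic factors, provided that $m$ is bounded or that the conditions of Eq. (2.9) hold. The linear count of earlier designs is thereby reduced to about $\sqrt N$ at the end of this range.

The result is asymptotic and assumes lossless components and line-by-line shapers. Its constants are large, and no advantage over numerical designs is claimed at small $N$. The exact logarithmic factors remain open, as does the sharpness of Eq. (2.7) for $mb\gg N$, or for very high index with fewer than logarithmically many harmonics.

## Appendix

This appendix proves the result of Eq. (3.7). A triangular drive places half of the light in two distant sidebands, but its corners generate many others. The waveform below is designed to divert the light near the corners into odd sidebands, which cause no crosstalk.

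Take $\ell\ge4$, and let $g$ be the largest power of two not exceeding $b/\ell$. Then $k=h/(4g)$ is a positive integer, and $g>b/(2\ell)$ implies $k\le m/(2\pi)$. In this appendix $\tau=g\Omega_0t$, so the comb splits into chains with step $g$. Each source is placed at the midpoint of its pair, $2k$ positions from either member.

Put $\sigma=\pi/100$, and call the multiples of $\pi/2$ *corners*. Three $2\pi$-periodic functions are used:

- $\Lambda(\tau)$ is the distance from $\tau$ to the nearest multiple of $\pi$.
- $\chi(\tau)$ is the indicator of $(0,\pi/2)$ modulo $\pi$.
- $\Theta(\tau)$ equals $\pi/2$ within $2\sigma$ of $0$ or $\pi/2$, equals $-\pi/2$ within $2\sigma$ of $\pi$ or $3\pi/2$, and vanishes elsewhere.

They satisfy

$$e^{-2ik\Lambda}=\chi e^{-2ik\tau}+(1-\chi)e^{2ik\tau},\qquad\Theta(\tau+\pi)=-\Theta(\tau). \tag{A.1}$$

A tilde denotes convolution with the kernel proportional to $\cos^{2\ell}(\tau/2)$ and of unit integral. This kernel is even, nonnegative and of degree $\ell$. The mean of $\cos^{2\ell}(\tau/2)$ is $4^{-\ell}\binom{2\ell}{\ell}\ge1/(2\ell+1)$, so the mass of the kernel outside $[-\sigma,\sigma]$ is at most

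$$\mu=(2\ell+1)\cos^{2\ell}(\sigma/2).$$

Consequently, $|\tilde f(\tau)-f(\tau)|\le2\mu\max|f|$ whenever $f$ is affine within $\sigma$ of $\tau$.

The drive is

$$\varphi=2k\tilde\Lambda-k\pi/2+\tilde\Theta. \tag{A.2}$$

It is dc-free, its highest harmonic is at most $g\ell\le b$, and $|\varphi|\le(k+1)\pi/2\le m$. The constant term contributes only a global phase, which is omitted below. Since $\tilde\Lambda$ has period $\pi$ and $\tilde\Theta$ changes sign under a shift by $\pi$, the even harmonics of $e^{-i\varphi}$ are those of

$$u=e^{-2ik\tilde\Lambda}\cos\tilde\Theta.$$

Compare $u$ with

$$u_1=[\tilde\chi e^{-2ik\tau}+(1-\tilde\chi)e^{2ik\tau}]\cos\tilde\Theta. \tag{A.3}$$

Within $\sigma$ of a corner, $|\cos\tilde\Theta|\le\pi\mu$, so $|u-u_1|\le2\pi\mu$. Elsewhere, Eq. (A.1) gives $|u-u_1|\le2\pi k\mu+4\mu$. In both cases the difference is at most $11k\mu$.

Let $u_2$ be obtained from $u_1$ by replacing the cosine with its Taylor polynomial of order $\ell-1$. The change is at most $(\pi/2)^\ell/\ell!$. All harmonics of $u_2$ lie within $\ell^2$ of $\pm2k$, so there are at most $n_0=4\ell^2+2$ of them.

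The sources lie at $q\ge b(2m+\ell+1)$, where Eq. (2.6) bounds the error of the classical description by $e^{-\ell}$. Define

$$\eta=11k\mu+(\pi/2)^\ell/\ell!+e^{-\ell}\le Cme^{-c\ell}. \tag{A.4}$$

The hypothesis $\ell\ge C\log(2m)$ ensures that $\eta\le0.01$.

Condition (3.1) is checked next. By Eq. (A.1), the Fourier coefficients of $e^{-2ik\Lambda}$ at $\pm2k$ both equal $1/2$. The difference $|u-e^{-2ik\Lambda}|$ is at most $11k\mu$ at distances greater than $3\sigma$ from the corners. On the remaining fraction $0.12$ of the period it is at most $1+11k\mu$, because $|u|\le\pi\mu$ within $\sigma$ of a corner and $0\le\cos\tilde\Theta\le1$ everywhere. Hence $|v_1|$ and $|v_2|$ lie in $[0.37,0.63]$, and Eq. (3.1) holds.

Finally, separate the pairs according to the parity of the position of their source along its chain. Say that two pairs conflict if a harmonic of $u_2$ connects the source of one to a member of the other. A source reaches at most $n_0$ pairs, and a pair is reached from at most $2n_0$ sources. Greedy colouring therefore divides each parity into $3n_0+1$ classes without conflicts.

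Within one class, the matrix $M$ of section 3.3 involves even harmonics only. It differs by at most $\eta$ from the corresponding matrix for multiplication by $u_2$, which has no crosstalk. The block-diagonal part $M_0$ also differs from that matrix by at most $\eta$, so $\delta\le2\eta$. Equation (3.4), applied twice to each of the $O(\ell^2)$ classes, gives Eq. (3.7).
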